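\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathcal C}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of global existence for damped $\sigma$-evolution equations]
{A short proof of global existence above the critical exponent for damped $\sigma$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of D'Abbicco and Ebert on global small data solutions to
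\[ u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\theta u_t=|u|^{1+\alpha},\qquad \alpha>\frac{2\sigma}{n-\sigma}, \]
in the non-effective case $\sigma<2\theta\le2\sigma$, for their whole range of parameters and with all their decay rates. We move the perturbation of the phase into the diffusive factor, where it is harmless. One kernel estimate, proved by averaging over translations, then covers all frequencies, and no multiplier theorem or interpolation of operators is needed. The same estimate also leads to their results on the nonlinearity $|u_t|^{1+\alpha}$ and on $L^p-L^q$ decay. One endpoint assertion of the original statement, boundedness near $t=0$ when $n\ge4\theta$, is shown to be false and is corrected.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global small data solutions to the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\theta u_t=f, & t>0,\ x\in\R^n,\\
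u(0,x)=0,\quad u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
mainly for $f=|u|^{1+\alpha}$, and also for $f=|u_t|^{1+\alpha}$. Here $\sigma>1$, and $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. When $f=0$, the damping decreases the energy
\[ E(t)=\tfrac12\|Du(t)\|_{L^2}^2,\qquad Du=\big(u_t,(-\Delta)^{\frac\sigma2}u\big). \]
An exponent is \emph{critical} if it separates the powers $\alpha$ for which all small data give global solutions from those for which they do not. For \emph{effective} damping, $2\theta<\sigma$, low frequencies do not oscillate, and the critical exponents of the two nonlinearities are $2\sigma/(n-2\theta)$ and $2\theta/n$ (see~\cite{DAE17}).

\subsection*{The non-effective case: the known proofs}

Let $\sigma<2\theta\le2\sigma$. D'Abbicco and Ebert~\cite{DAE} proved that in low dimension the critical exponents are
\[ \alpha_0=\frac{2\sigma}{n-\sigma}\quad\text{for $|u|^{1+\alpha}$},\qquad\qquad \alpha_1=\frac\sigma n\quad\text{for $|u_t|^{1+\alpha}$}. \]
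Their theorems give existence above these values; nonexistence below them is in~\cite{DAE17,DAF}. The difficulty lies at low frequencies, where the fundamental solution is given by
\[ \hat K(t,\xi)=e^{-t|\xi|^{2\theta}/2}\,\frac{\sin(t\omega)}\omega,\qquad \omega=|\xi|^\sigma\sqrt{1-|\xi|^{4\theta-2\sigma}/4}. \]
The two factors scale differently, and the phase $\omega$ is not homogeneous.

In~\cite{DAE} the diffusive factor is split off, and the rest is treated by the method used for the undamped equation in~\cite{EL,Sj}. After rescaling, the phase depends on time, so Littman's stationary phase lemma is needed uniformly in a parameter. It is combined with Bernstein's inequality by Riesz--Thorin interpolation. Bounded times and the zone $t|\xi|^\sigma\lesssim1$ are estimated separately. High frequencies require the Mikhlin--H\"ormander and Hardy--Littlewood--Sobolev theorems, and further kernel estimates. The same low frequency scheme is used for a related model in~\cite{DAL}.

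The linear estimates have since been extended in~\cite{DAE21,DAE25,DAEL}. In~\cite{DAE25} the fundamental solution is expanded by Taylor's formula around the unperturbed phase. The main term is handled by a multiplier theorem of Miyachi type~\cite{Mi}, and the remaining terms by additional multiplier lemmas. The approach of~\cite{DAEL} builds on stationary phase estimates for inhomogeneous phases.

\subsection*{The proof, in brief}

We keep the diffusive factor and let it absorb the perturbation of the phase. Since $\omega-|\xi|^\sigma=O(|\xi|^{2\theta})$, the function
\[ e^{-t|\xi|^{2\theta}/2+it(\omega-|\xi|^\sigma)} \]
is a symbol of order zero, uniformly in $t$. So at low frequencies $\hat K$ is the imaginary part of $e^{it|\xi|^\sigma}$ times a symbol, with no remainder. At all other frequencies $\hat K$ is itself a symbol.

It therefore suffices to bound the $L^q$ norm of $\F^{-1}(e^{it|\xi|^\sigma}m)$ for a bump function $m$. Averaging over small translations of $\xi$ bounds this kernel by the integral of a positive function of $(x,\xi)$. Integration in $x$ gives the $L^1$ bound, and integration in $\xi$ gives the $L^\infty$ bound. Two geometric series then yield the linear estimates. In the nonlinear step we use only Lebesgue norms of the kernel, so that Young's inequality takes the place of the $L^p-L^q$ theory. The fixed point is found in a space defined by two Lebesgue norms, and the other estimates are read off afterwards.

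Several ingredients have precedents. That the damping dominates the error in the phase underlies the $L^2$ asymptotics in~\cite{Ik} and the expansion in~\cite{DAE25}. The averaging is a continuous form of the wave packet proof of the stationary phase bound by Lee and Oh~\cite[Section~2.1]{LO}; in this form there is no lattice sum to estimate. Dyadic summation and contraction in time-weighted norms are standard, and both are used in~\cite{DAE}.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:results} contains the statements;
\item Section~\ref{sec:loc} describes the fundamental solution in terms of symbols;
\item Sections~\ref{sec:low} and~\ref{sec:high} estimate its low and high frequency parts;
\item Section~\ref{sec:nonlinear} proves the main result, Theorem~\ref{thm:u}, and then its analogue for $|u_t|^{1+\alpha}$;
\item Appendices~\ref{app:end} and~\ref{app:LpLq}, on which those proofs do not depend, give the endpoint counterexample and the general $L^p-L^q$ estimates.
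\end{itemize}

\subsection*{Notation}

\begin{notation}
We abbreviate $\|\cdot\|_{L^q(\R^n)}$ to $\|\cdot\|_q$, and $\hat f=\F f$ is the Fourier transform in $x$. The constants in $\lesssim$ and $\approx$ are independent of time, frequency and data, and $c>0$ may decrease from line to line. We put
\[ \gamma(q)=\frac n\sigma\Big(1-\frac1q\Big)-1,\qquad \kappa(q)=n\Big(\frac12-\frac1q\Big). \]
\end{notation}

\begin{notation}
Multi-indices always satisfy $|\beta|\le n+1$. A function $m$ has \emph{order $b$} on a subset of $\R^n\setminus\{0\}$ if, on that set,
\[ [m]_b=\max_\beta\,\sup_\xi\,|\xi|^{|\beta|-b}\,|\partial_\xi^\beta m(\xi)|<\infty. \]
By the Leibniz rule, orders add under multiplication.
\end{notation}

\begin{notation}
Fix a real radial $\varphi\in\C_c^\infty$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. For $\rho\in2^{\mathbb Z}$, the function $\psi_\rho(\xi)=\varphi(\xi/(2\rho))-\varphi(\xi/\rho)$ is supported in $\{\rho/2\le|\xi|\le2\rho\}$. For $\xi\ne0$,
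\[ \sum_{\rho<1}\psi_\rho=\varphi,\qquad \sum_{\rho\ge1}\psi_\rho=1-\varphi,\qquad\text{and}\qquad [\psi_\rho m]_0\lesssim\rho^b\,[m]_b. \]
\end{notation}

\section{Results}\label{sec:results}

Throughout, $\sigma>1$ and $\sigma<2\theta\le2\sigma$. Let $\bar n(\sigma)$ be the positive root of $n^2-(3\sigma-2)n-2\sigma=0$, and set
\[ g(t)=\begin{cases}
(1+t)^{1-\frac n{2\sigma}} & \text{if $n<2\sigma$,}\\
(\log(e+t))^{\frac12} & \text{if $n=2\sigma$,}\\
(1+t)^{-\frac{n-2\sigma}{4\theta}} & \text{if $n>2\sigma$.}
\end{cases} \]

\begin{theorem}\label{thm:u}
Let $\sigma<n\le\bar n(\sigma)$, $\alpha>\alpha_0$ and $\max\{2,n/(2\theta)\}\le\eta<\infty$. There is $\epsilon>0$ such that, whenever $A=\|u_1\|_1+\|u_1\|_\eta<\epsilon$, problem~\eqref{eq:CP} with $f=|u|^{1+\alpha}$ has a unique solution
\begin{equation}\label{eq:class}
u\in\C([0,\infty),H^\sigma\cap L^{3(1+\alpha)})\cap\C^1([0,\infty),L^2).
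\end{equation}
For $t\ge0$ it satisfies
\begin{equation}\label{eq:energy}
E(t)\le C(1+t)^{-\frac n{2\theta}}A^2,\qquad \|u(t)\|_2\le Cg(t)A.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\eta>n/(2\theta)$, then $u\in\C([0,\infty),L^\infty)$ and, for $t\ge0$,
\begin{equation}\label{eq:decay}
\|u(t)\|_q\le C(1+t)^{1-\frac n\sigma\left(1-\frac1q\right)}A,\qquad q\in[1+\alpha,\infty];
\end{equation}
\item[(b)] if $\eta=n/(2\theta)$, then $u\in\C((0,\infty),L^\infty)$. Estimate~\eqref{eq:decay} holds for $t\ge0$ if $q<\infty$, with $C=C(q)$, and for $t\ge t_0>0$ in the whole range of $q$, with $C=C(t_0)$.
\end{itemize}
All constants are independent of $u_1$.
\end{theorem}

Theorem~1 of~\cite{DAE} concerns $\eta=\max\{2,n/(2\theta)\}$. For $n<4\theta$ it is contained in case~(a). For $n\ge4\theta$ it asserts the conclusion of~(a) under the hypothesis of~(b). The only difference is the $L^\infty$ bound near $t=0$. That bound is obtained in~\cite{DAE} by using a linear estimate at an endpoint which its statement excludes, and it does not hold.

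\begin{proposition}\label{prop:end}
In case \textup{(b)} there are arbitrarily small $u_1\in L^1\cap L^\eta$ for which $\limsup_{t\to0}\|u(t)\|_\infty=\infty$.
\end{proposition}

Thus Theorem~\ref{thm:u} contains every assertion of~\cite[Theorem~1]{DAE} except this false one, and restores it for any larger $\eta$.

\begin{example}
For the plate equation, $\sigma=2$, the dimensions are $n=3,4$, with $\alpha_0=4,2$ respectively. Since $n<4\theta$, case~(a) applies with $\eta=2$. Case~(b) occurs, for instance, for $\sigma=3$, $n=7$, $\theta=7/4$, $\eta=2$.
\end{example}

With the help of some classical theorems, our kernel estimate also gives Theorems~2 and~3 of~\cite{DAE}, which read as follows.

\begin{theorem}\label{thm:ut}
Let $n\le\sigma-2$ and $\alpha>\alpha_1$. There is $\epsilon>0$ such that, whenever $A=\|u_1\|_1+\|u_1\|_{1+\alpha}<\epsilon$, problem~\eqref{eq:CP} with $f=|u_t|^{1+\alpha}$ has a unique solution $u\in\C([0,\infty),H^\sigma)\cap\C^1([0,\infty),L^2\cap L^{1+\alpha})$. It satisfies
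\[ E(t)\lesssim(1+t)^{-\frac n{2\theta}}A^2,\quad \|u(t)\|_\infty\lesssim(1+t)^{1-\frac n\sigma}A,\quad \|u_t(t)\|_{1+\alpha}\lesssim(1+t)^{-\frac n\sigma\frac\alpha{1+\alpha}}A. \]
\end{theorem}

\begin{theorem}\label{thm:lin}
Let $1\le p\le r\le q\le\infty$ satisfy
\[ d=\frac n\sigma\Big(\frac1p-\frac1q\Big)+n\max\Big\{\frac12-\frac1p,\frac1q-\frac12\Big\}\le1,\qquad n\Big(\frac1r-\frac1q\Big)\le2\theta, \]
the last inequality being strict if $r=1$ or $q=\infty$. Then the solution to~\eqref{eq:CP} with $f=0$ satisfies
\[ \|u(t)\|_q\lesssim L(t)\,(1+t)^{1-\frac n\sigma\left(\frac1p-\frac1q\right)}\|u_1\|_p+e^{-ct}\|u_1\|_r,\qquad t\ge0, \]
where $L=1$ if $d<1$ or $1<p\le2\le q<\infty$, and $L(t)=\log(e+t)$ otherwise.
\end{theorem}

\begin{remark}\label{rem:range}
The restrictions on the dimension enter in the following way. Let $j=0$ in Theorem~\ref{thm:u}, $j=1$ in Theorem~\ref{thm:ut}, and $p_j=1+\alpha_j$. Direct computation gives $j+\gamma(p_j)=1/p_j$. In both theorems the upper bound on $n$ is equivalent to $p_j\ge2+2/n$, that is, to $1/p_j\le\kappa(p_j)$. The function $\gamma$ is strictly increasing, and so is $\kappa-\gamma$, because $\sigma>1$. Hence
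\begin{equation}\label{eq:range}
\frac1q<j+\gamma(q)<\kappa(q)\qquad\text{for all $q\in(p_j,\infty]$.}
\end{equation}
In Theorem~\ref{thm:u}, the inequality $p_0>2$ also gives $n<3\sigma<6\theta$.
\end{remark}

\section{The fundamental solution at low and high frequencies}\label{sec:loc}

The solution to~\eqref{eq:CP} with $f=0$ is $u^\lin(t)=K(t)*u_1$, where
\[ \hat K(t,\xi)=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-},\qquad \lambda_\pm=|\xi|^\sigma\big(-y\pm\sqrt{y^2-1}\big),\qquad y=\tfrac12|\xi|^{2\theta-\sigma}. \]
We write $K=K_0+K_\infty$, with $\hat K_0=\varphi\hat K$.

\begin{lemma}\label{lem:symbol}
Let $t\ge0$ and $j\in\{0,1,2\}$. For $0<|\xi|\le1$ there is a radial function $m_j$ such that
\begin{equation}\label{eq:symlow}
\partial_t^j\hat K=\Im\big(e^{it|\xi|^\sigma}m_j(t,\xi)\big),\qquad |\partial_\xi^\beta m_j|\lesssim|\xi|^{(j-1)\sigma-|\beta|}\,e^{-ct|\xi|^{2\theta}}.
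\end{equation}
For $|\xi|\ge1/2$,
\begin{equation}\label{eq:symhigh}
|\partial_\xi^\beta\partial_t^j\hat K|\lesssim|\xi|^{-2\theta-|\beta|}\sum_{b\in\{2\sigma-2\theta,\,2\theta\}}|\xi|^{jb}\,e^{-ct|\xi|^b}.
\end{equation}
In particular, $[\hat K]_{-2\theta}+[\partial_t\hat K]_0\lesssim e^{-ct}$ on $\{|\xi|\ge1/2\}$.
\end{lemma}

\begin{proof}
We use two consequences of the chain rule. First, a smooth function of $y$, or of $1/y$, has order zero wherever its argument lies in a fixed compact interval on which the function is smooth. Second, if $\ell$ has order $b$ and $\Re\ell\ge2c|\xi|^b$, then
\begin{equation}\label{eq:exp}
|\partial_\xi^\beta e^{-t\ell}|\lesssim|\xi|^{-|\beta|}(1+t|\xi|^b)^{|\beta|}e^{-2ct|\xi|^b}\lesssim|\xi|^{-|\beta|}e^{-ct|\xi|^b}.
\end{equation}

Let $|\xi|\le1$, so that $y\le1/2$. Then $\partial_t^j\hat K=\Im(\lambda_+^je^{t\lambda_+}/\omega)$, with $\omega=|\xi|^\sigma\sqrt{1-y^2}$, and
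\[ \lambda_+=i|\xi|^\sigma-\ell,\qquad \ell=\frac{|\xi|^{2\theta}}2\Big(1+\frac{iy}{1+\sqrt{1-y^2}}\Big). \]
The functions $\ell$, $\lambda_+$ and $1/\omega$ have orders $2\theta$, $\sigma$ and $-\sigma$. So~\eqref{eq:exp} gives~\eqref{eq:symlow}, with $m_j=\lambda_+^je^{-t\ell}/\omega$.

Let $y\ge2$, and put $G=(1+\sqrt{1-y^{-2}})/2\in[3/4,1]$. Then
\[ \lambda_-=-|\xi|^{2\theta}G,\qquad \lambda_+=-|\xi|^{2\sigma-2\theta}/G,\qquad \lambda_+-\lambda_-=|\xi|^{2\theta}(2G-1), \]
and~\eqref{eq:exp} with $\ell=-\lambda_\pm$ gives~\eqref{eq:symhigh}. On the remaining compact set $\{|\xi|\ge1/2,\ y\le2\}$, both roots stay inside a fixed contour $\Gamma$ in $\{\Re z<0\}$. There~\eqref{eq:symhigh} follows by differentiating
\[ \hat K=\frac1{2\pi i}\oint_\Gamma\frac{e^{tz}\,dz}{z^2+|\xi|^{2\theta}z+|\xi|^{2\sigma}}. \]
The last assertion holds because $0\le2\sigma-2\theta<2\theta$.
\end{proof}

\begin{corollary}\label{cor:L2}
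For $t\ge0$,
\[ \|DK(t)*f\|_2\lesssim\min\big\{\|f\|_2,\ (1+t)^{-\frac n{4\theta}}\|f\|_{L^1\cap L^2}\big\},\qquad \|K(t)*f\|_2\lesssim g(t)\|f\|_{L^1\cap L^2}. \]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:symbol},
\begin{equation}\label{eq:point}
|\partial_t\hat K|+|\xi|^\sigma|\hat K|\lesssim e^{-ct\min\{1,|\xi|^{2\theta}\}},\qquad\text{and hence}\qquad |\hat K|\lesssim t.
\end{equation}
Apply Plancherel's theorem. The region $|\xi|\ge1$ contributes $O(e^{-ct}\|f\|_2)$. On the unit ball we may use $|\hat f|\le\|f\|_1$. There the $L^2$ norm of $e^{-ct|\xi|^{2\theta}}$ is $O((1+t)^{-n/(4\theta)})$, and that of $\min\{t,|\xi|^{-\sigma}e^{-ct|\xi|^{2\theta}}\}$ is $O(g(t))$.
\end{proof}

\section{$L^q$ estimates at low frequencies ($|\xi|\le1$)}\label{sec:low}

The next lemma is the only estimate of an oscillatory integral in this paper.

\begin{lemma}\label{lem:key}
Let $m\in\C^{n+1}$ be supported in $\{\rho/2\le|\xi|\le2\rho\}$. For $t\ge0$ and $1\le q\le\infty$,
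\[ \big\|\F^{-1}\big(e^{it|\xi|^\sigma}m\big)\big\|_q\lesssim\rho^{n\left(1-\frac1q\right)}(1+t\rho^\sigma)^{-\kappa(q)}\,[m]_0. \]
\end{lemma}

\begin{proof}
By scaling we may assume that $\rho=1$ and $[m]_0=1$. Put $\Phi(\xi)=|\xi|^\sigma$ and $h=(1+t)^{-1/2}$, and fix $\chi\in\C_c^\infty(\{|z|<1/8\})$ with $\int\chi=1$. The integral
\[ I(x)=\int e^{i(x\cdot\xi+t\Phi(\xi))}m(\xi)\,d\xi \]
does not change if $\xi$ is replaced by $\xi+hz$. Averaging against $\chi(z)\,dz$, we get
\[ I(x)=\int_\Omega e^{i(x\cdot\xi+t\Phi(\xi))}\Big(\int e^{ihz\cdot(x+t\nabla\Phi(\xi))}B_\xi(z)\,dz\Big)\,d\xi, \]
where $\Omega=\{1/4\le|\xi|\le3\}$ and
\[ B_\xi(z)=e^{itR}\,m(\xi+hz)\,\chi(z),\qquad R=\Phi(\xi+hz)-\Phi(\xi)-hz\cdot\nabla\Phi(\xi). \]
For $\xi\in\Omega$ and $|z|<1/8$, every $z$-derivative of $R$ is $O(h^2)$. Since $th^2\le1$, the functions $B_\xi$ are bounded in $\C^{n+1}$, uniformly in $\xi$ and $t$. The inner integral is a Fourier transform of $B_\xi$, so
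\begin{equation}\label{eq:packet}
|I(x)|\lesssim\int_\Omega\big(1+h|x+t\nabla\Phi(\xi)|\big)^{-n-1}\,d\xi.
\end{equation}
Integrating~\eqref{eq:packet} in $x$ gives $\|I\|_1\lesssim h^{-n}$.

Since $\sigma>1$, the map $\nabla\Phi(\xi)=\sigma|\xi|^{\sigma-2}\xi$ is injective, and its Jacobian $\sigma^n(\sigma-1)|\xi|^{n(\sigma-2)}$ is bounded below on $\Omega$. Taking $\nabla\Phi(\xi)$ as the variable of integration in~\eqref{eq:packet} gives $\|I\|_\infty\lesssim\min\{1,(ht)^{-n}\}\lesssim h^n$. Finally,
\[ \|I\|_q\le\|I\|_1^{\frac1q}\|I\|_\infty^{1-\frac1q}\lesssim h^{n\left(1-\frac2q\right)}=(1+t)^{-\kappa(q)}.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:low}
Let $j\in\{0,1\}$ and $0<j+\gamma(q)<\kappa(q)$. Then
\[ \|\partial_t^jK_0(t)\|_q\lesssim(1+t)^{-j-\gamma(q)},\qquad t\ge0. \]
\end{proposition}

\begin{proof}
Put $a=j+\gamma(q)$ and $\tau_\rho=(1+t)\rho^\sigma$. On even functions, $\F^{-1}$ commutes with $\Im$. So by~\eqref{eq:symlow} and Lemma~\ref{lem:key}, applied to each $\psi_\rho m_j$,
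\[ \|\partial_t^jK_0(t)\|_q\lesssim\sum_{\rho<1}\frac{\rho^{\sigma a}}{(1+t\rho^\sigma)^{\kappa(q)}}\lesssim(1+t)^{-a}\sum_\rho\frac{\tau_\rho^a}{(1+\tau_\rho)^{\kappa(q)}}. \]
The numbers $\tau_\rho$ form a geometric progression of ratio $2^\sigma$, and $0<a<\kappa(q)$. Hence the last sum is bounded uniformly in $t$.
\end{proof}

\section{$L^r-L^q$ estimates at high frequencies ($|\xi|\ge1/2$)}\label{sec:high}

\begin{proposition}\label{prop:high}
Let $1\le r\le q\le\infty$ and $n(1/r-1/q)<2\theta$. Then
\[ \|K_\infty(t)*f\|_q\lesssim e^{-ct}\|f\|_r,\qquad t\ge0. \]
\end{proposition}

\begin{proof}
Let $1-1/k=1/r-1/q$. Apply Lemma~\ref{lem:key} without oscillation (its case $t=0$) to each $\psi_\rho\hat K(t)$. By Lemma~\ref{lem:symbol},
\[ \|K_\infty(t)\|_k\lesssim e^{-ct}\sum_{\rho\ge1}\rho^{n\left(1-\frac1k\right)-2\theta}\lesssim e^{-ct}, \]
and Young's inequality gives the claim.
\end{proof}

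\section{Proof of the existence theorems}\label{sec:nonlinear}

In this section $p=1+\alpha$, so $p>2$ by Remark~\ref{rem:range}. In the classes of Theorems~\ref{thm:u} and~\ref{thm:ut} we have $f\in\C([0,\infty),L^1)$, and~\eqref{eq:CP} is equivalent to Duhamel's formula
\[ u=u^\lin+Wf,\qquad Wf(t)=\int_0^tK(t-s)*f(s)\,ds. \]
We need a classical inequality (see~\cite{Se}): if $\mu>1$, $a\le\mu$ and $0\le\delta<1$, then
\begin{equation}\label{eq:segal}
\int_0^t\big(1+(t-s)^{-\delta}\big)(1+t-s)^{-a}(1+s)^{-\mu}\,ds\lesssim(1+t)^{-a}.
\end{equation}
Indeed, the part $t-s\le1$ contributes $O((1+t)^{-\mu})$. Elsewhere the integrand is $O((1+t)^{-a}(1+s)^{-\mu})$ if $s\le t/2$, and $O((1+t)^{-a}(1+t-s)^{-\mu})$ if $s\ge t/2$.

\subsection{Proof of Theorem~\ref{thm:u}}

By~\eqref{eq:range}, $\mu=p\gamma(p)>1$, and Proposition~\ref{prop:low} applies with $j=0$ to every $q\in[p,\infty]$. Adding Proposition~\ref{prop:high} with $r=\min\{k,q\}$, we obtain, for these $q$ and for $2\le k<\infty$,
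\begin{equation}\label{eq:lin}
\|K(t)*f\|_q\lesssim(1+t)^{-\gamma(q)}\|f\|_{L^1\cap L^k}\qquad\text{if}\quad n\Big(\frac1k-\frac1q\Big)<2\theta.
\end{equation}
For $k=3$ the condition always holds, since $n<6\theta$. For $k=\eta$ it fails only if $\eta=n/(2\theta)$ and $q=\infty$.

Under the same condition, $t\mapsto K(t)*f$ belongs to $\C([0,\infty),H^\sigma\cap L^q)\cap\C^1([0,\infty),L^2)$. For Schwartz functions $f$ this follows from~\eqref{eq:point} by dominated convergence. It extends to $L^1\cap L^k$ by density, using~\eqref{eq:lin} and Corollary~\ref{cor:L2}.

\begin{lemma}\label{lem:duhamel}
Let $f\in\C([0,\infty),L^1\cap L^3)$ satisfy
\begin{equation}\label{eq:source}
\|f(s)\|_r\le M(1+s)^{-\mu-\frac n\sigma\left(1-\frac1r\right)},\qquad 1\le r\le3.
\end{equation}
Then $Wf\in\C([0,\infty),H^\sigma\cap L^\infty)\cap\C^1([0,\infty),L^2)$, and $Wf$ satisfies~\eqref{eq:energy} and~\eqref{eq:decay} for all $t\ge0$, with $M$ in place of $A$.
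\end{lemma}

\begin{proof}
The regularity follows from the continuity just proved, with $k=3$ and $q=\infty$, and from $K(0)=0$. For the estimates we may take $M=1$.

Given $q\in[p,\infty]$, define $r\in[1,2)$ and $\nu\ge0$ by
\[ 1-\frac1r=\frac1p-\frac1q,\qquad \nu=\frac n\sigma\Big(1-\frac1r\Big)=\gamma(q)-\gamma(p). \]
By Young's inequality, used in two ways, and Proposition~\ref{prop:low},
\begin{align*}
\|K_0(t-s)*f(s)\|_q&\le\min\big\{\|K_0(t-s)\|_q\|f(s)\|_1,\ \|K_0(t-s)\|_p\|f(s)\|_r\big\}\\
&\lesssim(1+t-s)^{-\gamma(p)}(1+s)^{-\mu}\min\big\{(1+t-s)^{-\nu},(1+s)^{-\nu}\big\}.
\end{align*}
The same bound holds for $K_\infty$. Indeed $\min\{3,q\}>r$, so by Proposition~\ref{prop:high},
\[ \|K_\infty(t-s)*f(s)\|_q\lesssim e^{-c(t-s)}\|f(s)\|_{\min\{3,q\}}\lesssim e^{-c(t-s)}(1+s)^{-\mu-\nu}. \]
Now $\min\{(1+t-s)^{-\nu},(1+s)^{-\nu}\}\lesssim(1+t)^{-\nu}$ and $\gamma(p)\le\mu$. So~\eqref{eq:segal} gives $\|Wf(t)\|_q\lesssim(1+t)^{-\gamma(p)-\nu}$, which is~\eqref{eq:decay}. The constant is uniform in $q$, by H\"older's inequality between $q=p$ and $q=\infty$.

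Next, by Corollary~\ref{cor:L2}, and since $\mu>1$ and $\sigma<2\theta$,
\[ \|DWf(t)\|_2\lesssim(1+t)^{-\frac n{4\theta}}\int_0^{t/2}(1+s)^{-\mu}\,ds+\int_{t/2}^t(1+s)^{-\mu-\frac n{2\sigma}}\,ds\lesssim(1+t)^{-\frac n{4\theta}}. \]
Finally, $\|Wf(t)\|_2\lesssim\int_0^tg(t-s)(1+s)^{-\mu}\,ds\lesssim g(t)$. For $n\le2\sigma$ this holds because $g$ is increasing. For $n>2\sigma$ it is~\eqref{eq:segal} with $a=(n-2\sigma)/(4\theta)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
Let $X$ be the Banach space of those $u\in\C([0,\infty),L^p\cap L^{3p})$ for which
\[ \|u\|_X=\sup_{t\ge0}\,\max_{q\in\{p,3p\}}(1+t)^{\gamma(q)}\|u(t)\|_q<\infty. \]
By~\eqref{eq:lin}, $\|u^\lin\|_X\le C_0A$. H\"older's inequality gives $\|u(t)\|_q\le(1+t)^{-\gamma(q)}\|u\|_X$ for all $q\in[p,3p]$, and also
\begin{equation}\label{eq:power}
\big\||u|^p-|v|^p\big\|_r\le p\,\big(\|u\|_{pr}+\|v\|_{pr}\big)^\alpha\|u-v\|_{pr}.
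\end{equation}
Since $p\gamma(pr)=\mu+\frac n\sigma(1-\frac1r)$, the function $f=|u|^p-|v|^p$ satisfies~\eqref{eq:source} with $M=p(\|u\|_X+\|v\|_X)^\alpha\|u-v\|_X$. By Lemma~\ref{lem:duhamel},
\[ \big\|W|u|^p-W|v|^p\big\|_X\lesssim\big(\|u\|_X+\|v\|_X\big)^\alpha\|u-v\|_X. \]
So for small $A$ the map $u\mapsto u^\lin+W|u|^p$ is a contraction of the ball $\{\|u\|_X\le2C_0A\}$. Let $u$ be its fixed point.

By Lemma~\ref{lem:duhamel} with $M\lesssim A^p\lesssim A$, the term $W|u|^p$ satisfies~\eqref{eq:class}, \eqref{eq:energy} and the conclusion of~(a). By Corollary~\ref{cor:L2} and~\eqref{eq:lin}, so does $u^\lin$, except for the $L^\infty$ assertions in case~(b). In that case $4\theta\le n<3\sigma$, so $\theta<\sigma$. Then~\eqref{eq:symhigh} shows that $\hat K\in\C((0,\infty),L^1)$ and that $\|\hat K_\infty(t)\|_1\le C(t_0)e^{-ct}$ for $t\ge t_0$. Together with Proposition~\ref{prop:low}, this proves~(b).

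If $u$ and $v$ are two solutions in the class~\eqref{eq:class}, put $N(t)=\|u(t)-v(t)\|_{L^p\cap L^{3p}}$. On each interval $[0,T]$, estimates~\eqref{eq:lin} with $k=3$ and~\eqref{eq:power} give $N(t)\le C_T\int_0^tN(s)\,ds$. Hence $N=0$ by Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ut}}

Now $n<\sigma<2\theta$, so $\delta=\max\{1/2,n/(2\theta)\}<1$. By~\eqref{eq:symhigh}, for $|\xi|\ge1/2$,
\[ |\partial_t\hat K|\lesssim e^{-ct}\min\{1,t^{-1}|\xi|^{-2\theta}\},\qquad |\xi|^\sigma|\hat K|\lesssim e^{-ct}\,t^{-\frac12}|\xi|^{-\theta}. \]
On that region, the first bound has $L^1\cap L^2$ norm $O(t^{-\delta}e^{-ct})$, and the second has $L^2$ norm $O(t^{-\delta}e^{-ct})$. Hence $\|\partial_tK_\infty(t)\|_p+\|DK_\infty(t)\|_2\lesssim t^{-\delta}e^{-ct}$. For $K_0$ we use Proposition~\ref{prop:low} with $j=1$, which applies by~\eqref{eq:range}, and~\eqref{eq:point}. The latter also gives $|\hat K|\lesssim\min\{t,|\xi|^{-\sigma}\}$ on $\R^n$. Altogether,
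\begin{equation}\label{eq:four}
\|\partial_tK(t)\|_p,\ \ \|DK(t)\|_2,\ \ \|K(t)\|_\infty,\ \ \|K(t)\|_2\ \lesssim\ (1+t^{-\delta})(1+t)^{-a},
\end{equation}
with $a=1+\gamma(p)$, $n/(4\theta)$, $\gamma(\infty)$, $\gamma(2)$, respectively. All four exponents are less than $1$, and the factor $1+t^{-\delta}$ is not needed for the last two norms.

Let $Y$ be the space of those $v\in\C([0,\infty),L^p)$ for which $\|v\|_Y=\sup_t(1+t)^{1+\gamma(p)}\|v(t)\|_p$ is finite. The Mikhlin--H\"ormander theorem~\cite{Gr} states that
\begin{equation}\label{eq:MH}
\|\F^{-1}(m\hat f)\|_k\lesssim[m]_0\|f\|_k,\qquad 1<k<\infty.
\end{equation}
Applied to $m=\partial_t\hat K_\infty$, it gives, with Proposition~\ref{prop:low}, $\|u_t^\lin\|_Y\lesssim A$. The other estimates for $u^\lin$ follow from Corollary~\ref{cor:L2} and~\eqref{eq:four}, and its continuity follows by density as before.

For $v\in Y$ we have $\||v(s)|^p\|_1\le(1+s)^{-\mu}\|v\|_Y^p$, where now $\mu=n\alpha/\sigma>1$. By~\eqref{eq:four}, \eqref{eq:power} and~\eqref{eq:segal}, for small $A$ the map
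\[ v\mapsto u_t^\lin+\int_0^t\partial_tK(t-s)*|v(s)|^p\,ds \]
is a contraction of a ball of radius $O(A)$ in $Y$. Let $v$ be its fixed point. Since $K(0)=0$, the function $u=u^\lin+W|v|^p$ satisfies $u_t=v$, and so solves~\eqref{eq:CP}.

The stated estimates for $W|v|^p$ follow from~\eqref{eq:four} and~\eqref{eq:segal}. Its continuity holds because the norms in~\eqref{eq:four} are locally integrable in $t$ and $|v|^p\in\C([0,\infty),L^1)$. For two solutions, $N(t)=\|u_t(t)-\tilde u_t(t)\|_p$ satisfies $N(t)\le C_T\int_0^t(t-s)^{-\delta}N(s)\,ds$ on $[0,T]$, so it vanishes on successive intervals of a fixed length. \qed

\appendix

\section{What happens at the endpoint $\eta=n/(2\theta)$}\label{app:end}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
By Lemma~\ref{lem:duhamel}, $u-u^\lin$ is bounded, and $u^\lin$ is bounded for $t\ge t_0>0$. By linearity, it is enough to find one $u_1\in L^1\cap L^\eta$ for which $\sup_{0<t\le1}\|u^\lin(t)\|_\infty=\infty$. If there were none, the uniform boundedness principle would give
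\[ \|K(t)*u_1\|_\infty\lesssim\|u_1\|_1+\|u_1\|_\eta,\qquad 0<t\le1. \]
Take $\hat v\in\C_c^\infty(\R^n\setminus\{0\})$, $u_1(x)=R^{2\theta}v(Rx)$ and $t=R^{-\sigma}$, and let $R\to\infty$. Then $\|u_1\|_\eta=\|v\|_\eta$ and $\|u_1\|_1\to0$. Since $2\sigma-2\theta<\sigma<2\theta$, the formulas for $y\ge2$ in the proof of Lemma~\ref{lem:symbol} give $t\lambda_+(R\xi)\to0$ and $t\lambda_-(R\xi)\to-\infty$. Therefore $R^{2\theta}\hat K(t,R\xi)\to|\xi|^{-2\theta}$, uniformly on the support of $\hat v$. Evaluating $K(t)*u_1$ at $x=0$, we obtain
\[ \Big|\int|\xi|^{-2\theta}\hat v(\xi)\,d\xi\Big|\lesssim\|v\|_\eta\lesssim\|\hat v\|_{\eta/(\eta-1)}. \]
The last step is the Hausdorff--Young inequality, which applies since $\eta\ge2$. By duality, $|\xi|^{-2\theta}\in L^\eta$. This says that $|\xi|^{-n}$ is integrable, which is false.
\end{proof}

\section{The general $L^p-L^q$ estimates}\label{app:LpLq}

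Lemmas~\ref{lem:symbol} and~\ref{lem:key} supply all the kernel bounds. The passage from these to general $(p,q)$ is the usual one, as in~\cite{Br,DAE}. Besides~\eqref{eq:MH} and the Riesz--Thorin theorem, we use two classical facts (see~\cite{Gr}). By the Hardy--Littlewood--Sobolev theorem, the multiplier $|\xi|^{-n(1/r-1/q)}$ maps $L^r$ to $L^q$ for $1<r<q<\infty$. By the Littlewood--Paley theorem, the operators $P_\rho f=\F^{-1}(\psi_\rho\hat f)$ satisfy
\begin{equation}\label{eq:LP}
\sum_\rho\|P_\rho f\|_p^2\lesssim\|f\|_p^2,\qquad \|f\|_q^2\lesssim\sum_\rho\|P_\rho f\|_q^2,\qquad 1<p\le2\le q<\infty,
\end{equation}
for $f\in L^p$ and $f\in L^q$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Proposition~\ref{prop:high} covers $K_\infty$, unless $n(1/r-1/q)=2\theta$. In that case we apply~\eqref{eq:MH} to $|\xi|^{2\theta}\hat K_\infty$ and the Hardy--Littlewood--Sobolev theorem to $|\xi|^{-2\theta}$.

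For $K_0$, put $b=n(1/p-1/q)$ and choose a dyadic $\rho_0\le1$ with $(1+t)\rho_0^\sigma\approx1$. Then
\[ \hat K_0=t\,\varphi(\xi/\rho_0)+\sum_{\rho<\rho_0}\psi_\rho\,(\hat K-t)+\sum_{\rho_0\le\rho<1}\psi_\rho\hat K. \]
On $\{|\xi|\le\rho_0\}$ we have $[e^{is|\xi|^\sigma}]_0\lesssim1$ for $0\le s\le t$. Since $\hat K(t)-t=\int_0^t(t-s)\partial_s^2\hat K(s)\,ds$, estimate~\eqref{eq:symlow} with $j=2$ gives $[\hat K-t]_\sigma\lesssim t^2$ there. By scaling, Lemma~\ref{lem:key} without oscillation and Young's inequality, the first two terms define an operator from $L^p$ to $L^q$ of norm
\[ \lesssim t\rho_0^b+t^2\sum_{\rho<\rho_0}\rho^{\sigma+b}\lesssim(1+t)^{1-\frac b\sigma}. \]

For $\rho_0\le\rho<1$, let $T_\rho$ be the operator with multiplier $\psi_\rho\hat K$, and note that $\tau_\rho=(1+t)\rho^\sigma\approx1+t\rho^\sigma$. We claim that
\begin{equation}\label{eq:piece}
\|T_\rho\|_{L^p\to L^q}\lesssim\rho^{b-\sigma}\,\tau_\rho^{\,n\max\left\{\frac12-\frac1p,\frac1q-\frac12\right\}}=(1+t)^{1-\frac b\sigma}\,\tau_\rho^{\,d-1}.
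\end{equation}
For $(p,q)=(1,1)$, $(1,\infty)$ and $(\infty,\infty)$ this follows from~\eqref{eq:symlow} and Lemma~\ref{lem:key}, and for $(2,2)$ from Plancherel's theorem. In the $(1/p,1/q)$ plane, these points are the vertices of two triangles which cover the range $p\le q$, and on each of them the exponents are affine. So~\eqref{eq:piece} follows by Riesz--Thorin interpolation.

The sum of $\tau_\rho^{d-1}$ over $\rho_0\le\rho<1$ is $O(1)$ if $d<1$, and $O(\log(e+t))$ if $d=1$. Finally, let $1<p\le2\le q<\infty$. We have $P_{\rho'}T_\rho=T_\rho P_{\rho'}$, and this vanishes unless $\rho/\rho'\in\{1/2,1,2\}$. So~\eqref{eq:LP} bounds the norm of $\sum_\rho T_\rho$ by a multiple of $\sup_\rho\|T_\rho\|_{L^p\to L^q}$, and no logarithm appears.
\end{proof}

\end{document}
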